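\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\ad}{\mathbf{ad}}
\newcommand{\Ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\begin{document}
\title[The adjoint representation of the small quantum $sl_2$]
{A short proof of the decomposition of the adjoint
representation of the small quantum $sl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{} Let $q$ be a primitive root of unity of odd order $l\ge3$,
and let $\fu$ be Lusztig's {\em small quantum group} of type $sl_2$ at $q$
(see [Lu]). Like every Hopf algebra, $\fu$ acts on itself by
$\Ad(a)x=\sum a_{(1)}xS(a_{(2)})$. This module is the {\em adjoint
representation} $\ad$. It belongs to the category $\cC$ of $\BZ$-graded
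$\fu$-modules. We write $L(\lambda)$ for the simple object of $\cC$ with
highest weight $\lambda\in\BZ$, and $P(\lambda)$ for its projective cover.

\subsection{} V.~Ostrik decomposed $\ad$ into indecomposable summands in
[O]. His result enters, for instance, the description of the Hochschild
cohomology of $\fu$ in [LQ]. We know of no proof other than the original
one. The purpose of this note is to give a shorter and more elementary
proof.

\subsection{} {\bf Main theorem} (Ostrik). {\em For every odd $l\ge3$ the
module $\ad$ is isomorphic in $\cC$ to the direct sum of

(i) $l$ copies of $P(l-1)\simeq L(l-1)$,

\noindent and, for each $i=0,1,\ldots,\frac{l-3}{2}$,

(ii) $\frac{l+1}{2}+i$ copies of $P(2i)$;

(iii) $l-1-2i$ copies of $L(2i)$;

(iv) $\frac{l-1}{2}-i$ copies of $L(2l-2-2i)\oplus L(-2-2i)$.}

\subsection{} The proof comes down to two estimates. Let $X$ be the Casimir
element, and let $\ad[i]$ be the generalized eigenspace of $\Ad(X)$ in the
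zero weight space which corresponds to $L(2i)$. On $\ad[i]$ the nilpotent
part of $\Ad(X)$ has rank {\em at least} $\frac{l+1}{2}+i$
(Lemma~\ref{lower}), while $\Ad(E)^{l-1-i}$ and $\Ad(F)^{l-1-i}$ have rank
{\em at most} $\frac{l+1}{2}+i$ (Lemma~\ref{upper}). The first estimate
produces the copies of $P(2i)$. These copies exhaust the rank allowed by the
second, which forces the rest of $\ad[i]$ to generate copies of $L(2i)$.
The remaining summands form an orthogonal complement and are read off from
the character.

\subsection{} Several ingredients come from [O]. They are the idea of
studying $\Ad(X)$ on the zero weight space, formula~(\ref{casact}), the
detection of projective summands by a nonsemisimple action of $X$, and the
use of autoduality. Our polynomial $d$ is essentially the determinant of
[O,~4.7], and its evenness is already exploited there. All of this is proved
again below.

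The argument of [O] splits $\ad$ into blocks, filters each block, and
computes the subquotients by induction on the block. It then solves the
extension problem with three matrix lemmas, which rest on a positivity
argument for a special choice of $q$. None of these steps occurs here. We
work over the ring $\BC[X]$, so that all blocks are treated at once and
common roots of polynomials are counted with multiplicities. The second
estimate then settles the extension problem. Apart from the PBW basis, we
quote only the standard description of the simple and projective modules
(see~\ref{modules}).

\section{Notations}

\subsection{} Put $l=2h+1$, $\{n\}=q^n-q^{-n}$ and $c_n=q^n+q^{-n}$. Thus
$\{n\}=0$ iff $l\mid n$, and $c_a=c_b$ iff $a\equiv\pm b\pmod l$.

The $\BC$-algebra $\fu$ is generated by $E,F,K$ subject to
$$
KE=q^2EK,\qquad KF=q^{-2}FK,\qquad [E,F]=\frac{K-K^{-1}}{\{1\}},
$$
$$
E^l=F^l=0,\qquad K^l=1.
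$$
The monomials $F^aK^bE^c$ with $0\le a,b,c<l$ form a basis of $\fu$.
Exchanging $E$ with $F$ and $K$ with $K^{-1}$ defines an automorphism
$\omega$. As in [O], the Hopf structure is determined by
$$
\Delta E=E\otimes1+K\otimes E,\qquad
\Delta F=F\otimes K^{-1}+1\otimes F,\qquad \Delta K=K\otimes K.
$$

\subsection{} We grade $\fu$ by $\deg E=2$, $\deg F=-2$, $\deg K=0$. An
object of $\cC$ is a finite dimensional graded $\fu$-module
$M=\bigoplus_{n\in\BZ} M^n$ such that $K=q^n$ on the {\em weight space}
$M^n$. Morphisms preserve degrees, and all submodules are understood to be
graded.

\subsection{} \label{adjoint} With this grading $\ad$ is an object of
$\cC$. The generators act by
$$
\Ad(E)x=Ex-KxK^{-1}E,\qquad \Ad(F)x=[F,x]K,\qquad \Ad(K)x=KxK^{-1}.
$$
The weights of $\ad$ are even and at most $2l-2$ in absolute value, and
\begin{equation}\label{char}
\dim\ad^{2m}=l(l-|m|)\qquad(|m|\le l).
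\end{equation}

\subsection{} \label{form} {\bf Lemma.} {\em There is a nondegenerate
bilinear form on $\ad$ such that $\langle\ad^a,\ad^b\rangle=0$ for
$a+b\ne0$, and such that $A^\perp=\{y:\langle A,y\rangle=0\}$ is a submodule
whenever $A$ is a submodule.}

This is the well-known autoduality of $\ad$ (see [LM], [O,~2.6]). A direct
verification is included in Section~\ref{lastsec}.

\section{$\fu$-modules}

\subsection{} We normalize the Casimir element as
\begin{equation}\label{casimir}
X=\{1\}^2FE+qK+q^{-1}K^{-1}=\{1\}^2EF+q^{-1}K+qK^{-1}.
\end{equation}
It is central and fixed by $\omega$, and it acts on $L(\lambda)$ by
$c_{\lambda+1}$.

\subsection{} \label{modules} The following facts are standard. See [CP],
or [BDM,~\S2] for explicit bases. These bases are homogeneous, which gives
the graded form stated here. Write $\lambda=kl+r$ with $0\le r<l$.

(a) The weights of $L(\lambda)$ are $kl+r,\ kl+r-2,\ \ldots,\ kl-r$, each
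with multiplicity one.

(b) The module $P(\lambda)$ is injective, and its socle is $L(\lambda)$.

(c) If $r=l-1$ then $P(\lambda)=L(\lambda)$. Otherwise put $r'=l-2-r$; the
radical layers of $P(\lambda)$ are
$$
L(\lambda);\qquad L((k+1)l+r')\oplus L((k-1)l+r');\qquad L(\lambda).
$$
In particular, for $0\le r_1,r_2<l$ we have
$\Ext^1(L(k_1l+r_1),L(k_2l+r_2))=0$ unless $|k_1-k_2|=1$.

\subsection{} \label{zero} Put $\gamma_n=c_{2n+1}$. For $0\le n,n'<l$ we
have
\begin{equation}\label{gamma}
\gamma_n=\gamma_{n'}\iff n'=n\ \text{ or }\ n'=l-1-n.
\end{equation}
So $\gamma_0,\ldots,\gamma_h$ are distinct. For $M\in\cC$ and $0\le i\le h$,
let $M[i]$ be the generalized $\gamma_i$-eigenspace of $X$ in $M^0$.

By \ref{modules}(a), the simple modules in which the weight $0$ occurs are
exactly the $L(2i)$ with $0\le i\le h$. Therefore
$M^0=\bigoplus_{i=0}^h M[i]$, and
$$
\dim M[i]=[M:L(2i)]=\dim\Hom(P(2i),M).
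$$
Choose $w\in P(2i)[i]$ outside the radical of $P(2i)$. It generates $P(2i)$,
so evaluation at $w$ is an injection $\Hom(P(2i),M)\to M[i]$, and hence a
bijection. Thus {\em every vector of $M[i]$ generates a quotient of
$P(2i)$.} In particular $M[h]$ generates a direct sum of $\dim M[h]$ copies
of $P(l-1)=L(l-1)$.

\subsection{} \label{criterion} {\bf Lemma.} {\em Let $M\in\cC$,
$0\le i<h$, $m=l-1-i$ and $p\ge0$. Suppose that on $M[i]$ the operator
$X-\gamma_i$ has rank at least $p$, while $E^m$ and $F^m$ have rank at most
$p$. Then the submodule generated by $M[i]$ is the direct sum of $p$ copies
of $P(2i)$ and $\dim M[i]-2p$ copies of $L(2i)$.}

{\bf Proof.} Let $P=P(2i)$, with generator $w$ as above. The middle layer of
$P$ is $L(2m)\oplus L(-2-2i)$. So $\dim P^0=2$, and the extreme weights of
$P$ are $2m$ and $-2m$, each coming from one of the two middle factors. Since
$P$ is spanned by the vectors $F^aE^cw$, the line $P^{2m}$ is spanned by
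$E^mw$. Likewise $P^{-2m}$ is spanned by $F^mw$.

We use induction on $p$. If $p=0$, every nonzero $v\in M[i]$ is killed by
$E^m$ and $F^m$. Then $\fu v$ is a quotient of $P$ containing neither middle
factor, so $\fu v\simeq L(2i)$. The assertion follows.

If $p>0$, choose $v\in M[i]$ with $(X-\gamma_i)v\ne0$. Then $v$ and $Xv$ are
linearly independent. So the surjection $P\to\fu v$ is injective on $P^0$,
hence on the socle, and $\fu v\simeq P$. As $P$ is injective,
$M=\fu v\oplus M'$ for some submodule $M'$. On the plane $(\fu v)[i]$ each of
the operators $X-\gamma_i$, $E^m$, $F^m$ has rank one. Hence $M'$ satisfies
the hypotheses with $p-1$ in place of $p$. $\Box$

\section{The zero weight space of the adjoint representation}

In this section juxtaposition means multiplication in $\fu$. The adjoint
action is always written with $\Ad$.

\subsection{} For $a\in\BZ/l\BZ$ let $1_a\in\BC[K]$ be the primitive
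idempotent with $K1_a=q^a1_a$. From (\ref{casimir}) we get, by induction on
$n$,
\begin{equation}\label{product}
\{1\}^{2n}F^nE^n=\prod_{s=0}^{n-1}\bigl(X-q^{2s+1}K-q^{-2s-1}K^{-1}\bigr)
=\sum_a1_a\prod_{s=0}^{n-1}(X-c_{a+2s+1}).
\end{equation}
For $n=l$ this says that $\Phi(X)=0$, where
$\Phi(z)=\prod_{b\in\BZ/l\BZ}(z-c_b)$. It also shows that the $l^2$ elements
$X^nK^b$ with $0\le n,b<l$ span $\ad^0$, so they form a basis. Consequently
$$
R:=\BC[X]\simeq\BC[z]/(\Phi),\qquad
\ad^0=R\oplus RK^{-1}\oplus\dots\oplus RK^{-(l-1)},
$$
and each summand is free of rank one over $R$. Since $X$ is central, the
adjoint action is $R$-linear.

\subsection{} The formulas of \ref{adjoint} give
\begin{equation}\label{efact}
\begin{aligned}
\Ad(E)(E^sK^{-n})&=(1-q^{2s-2n})\,E^{s+1}K^{-n},\\
\Ad(F)(F^sK^{-n})&=(1-q^{2n})\,F^{s+1}K^{1-n},
\end{aligned}
\end{equation}
and $\Ad(F)\Ad(E)K^{-n}=(1-q^{-2n})(FE-q^{2n}EF)K^{1-n}$. On $\ad^0$ we have
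$\Ad(X)=\{1\}^2\Ad(F)\Ad(E)+c_1$. Eliminating $FE$ and $EF$ by
(\ref{casimir}), we obtain
\begin{equation}\label{casact}
\Ad(X)K^{-n}=\gamma_nK^{-n}-\{n\}^2XK^{1-n}+\{n\}\{n-1\}K^{2-n}.
\end{equation}

\subsection{} \label{flag} Put $V_{-1}=0$ and
$V_n=R\oplus\dots\oplus RK^{-n}$ for $0\le n<l$. By (\ref{casact}), and since
$\{0\}=0$, the operator $\Ad(X)$ preserves each $V_n$. It acts on the
$l$-dimensional space $V_n/V_{n-1}$ by the scalar $\gamma_n$. So
(\ref{gamma}) gives
$$
\dim\ad[h]=l,\qquad \dim\ad[i]=2l\quad(0\le i<h).
$$

For the rest of the section fix $0\le i<h$ and put $m=l-1-i$. By
(\ref{gamma}), $\gamma_i$ is an eigenvalue of $\Ad(X)$ neither on $V_{i-1}$
nor on $\ad^0/V_m$. Hence $\ad[i]\subset V_m$, and $\ad[i]$ projects
isomorphically onto the generalized $\gamma_i$-eigenspace in $V_m/V_{i-1}$.

\subsection{} \label{lower} {\bf Lemma.} {\em The rank of
$N=\Ad(X)-\gamma_i$ on $\ad[i]$ is at least $h+1+i$.}

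{\bf Proof.} We compute in $V_m/V_{i-1}$, where $N(K^{-i})=0$. Starting from
$a_{m+1}=0$ and $a_m=1$, define polynomials $a_n(z)$ and $d(z)$ by
\begin{align*}
(\gamma_i-\gamma_n)\,a_n&=-\{n+1\}^2z\,a_{n+1}+\{n+1\}\{n+2\}\,a_{n+2}
\qquad(i<n<m),\\
d&=-\{i+1\}^2z\,a_{i+1}+\{i+1\}\{i+2\}\,a_{i+2}.
\end{align*}
This is possible because $\gamma_n\ne\gamma_i$ for $i<n<m$. Put
$g=\sum_{n=i+1}^ma_n(X)K^{-n}$. Formula (\ref{casact}) and the equality
$\gamma_m=\gamma_i$ give $N(g)=d(X)K^{-i}$. Thus $N^2$ kills $Rg$, and $N$
maps $Rg$ onto $Rd(X)K^{-i}$. The rank in question is therefore at least
$$
\dim Rd(X)=l-\deg f,\qquad\text{where } f=\gcd(d,\Phi).
$$

We have $\{n+1\}\ne0$ for $i\le n<m$. By descending induction, $a_n$ has
degree exactly $m-n$ and $a_n(-z)=(-1)^{m-n}a_n(z)$. In the same way $d$ is
an even polynomial of degree exactly $m-i=2(h-i)$. So both $f(z)$ and $f(-z)$
divide $d$. They are coprime: an equality $c_a=-c_b$ would give
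$q^a=-q^{\pm b}$, which is impossible for odd $l$. Hence $\deg f\le h-i$, and
$l-\deg f\ge h+1+i$. $\Box$

\subsection{} \label{upper} {\bf Lemma.} {\em The ranks of $\Ad(E)^m$ and
$\Ad(F)^m$ on $\ad[i]$ are at most $h+1+i$.}

{\bf Proof.} By (\ref{efact}) both operators kill $K^{-n}$ for $0\le n<m$,
and they send $K^{-m}$ to multiples of $E^mK^{-m}$ and $F^m$ respectively.
Since $\ad[i]\subset V_m$, the two images lie in $RE^mK^{-m}$ and $RF^m$. The
polynomial
$$
\Psi(z)=\prod_{b=0}^h(z-c_b)\cdot\prod_{b=1}^i(z-c_b)
$$
has degree $h+1+i$, so it suffices to show that $\Psi(X)$ annihilates $E^m$
and $F^m$. Thanks to $\omega$, we need only consider $E^m$.

As $F^{i+1}E^{i+1}\cdot E^m=0$, formula (\ref{product}) gives, for every $a$,
$$
\prod_{s=0}^i(X-c_{a+2s+1})\cdot1_aE^m=0.
$$
The residues $a+2s+1$ are distinct, so no factor occurs in this product more
than twice. If $X-c_b$ occurs twice, then $b\equiv a+2s+1$ and
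$-b\equiv a+2s'+1$ for some $s\ne s'$ in $[0,i]$. Hence
$b\equiv s-s'\pmod l$, and $c_b$ is one of $c_1,\ldots,c_i$. This shows that
$\prod_{s=0}^i(z-c_{a+2s+1})$ divides $\Psi$. So $\Psi(X)1_aE^m=0$ for all
$a$, and $\Psi(X)E^m=0$. $\Box$

\section{The proof of the main theorem}

\subsection{} \label{generated} Let $A\subset\ad$ be the submodule generated
by $\ad^0$. The submodules generated by $\ad[0],\ldots,\ad[h]$ lie in
different generalized eigenspaces of $\Ad(X)$, so $A$ is their direct sum.
For $i<h$, Lemmas~\ref{lower} and~\ref{upper} allow us to apply
Lemma~\ref{criterion} with $p=h+1+i$. For $i=h$ we use~\ref{zero}. With the
dimensions found in~\ref{flag}, this gives
$$
A\simeq P(l-1)^{\oplus l}\oplus\bigoplus_{i=0}^{h-1}
\Bigl(P(2i)^{\oplus(h+1+i)}\oplus L(2i)^{\oplus(l-1-2i)}\Bigr).
$$
These are the summands (i), (ii) and (iii).

\subsection{} Let $Z=A^\perp$ be the orthogonal submodule given by
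Lemma~\ref{form}. The form is nondegenerate on $\ad^0$, and
$\ad^0\subset A$, so $Z^0=0$. On the other hand, every simple submodule of
$A$ is some $L(2i)$ with $0\le i\le h$, and has the weight $0$. Hence
$A\cap Z=0$, and by dimensions $\ad=A\oplus Z$.

\subsection{} The weights of $Z$ are even, nonzero, and at most $2l-2$ in
absolute value. By \ref{modules}(a), every composition factor of $Z$ is of
the form $L(\pm l+r)$ with $r$ odd and $0<r<l$. In other words, it is
$L(2l-2-2i)$ or $L(-2-2i)$ with $0\le i<h$. By \ref{modules}(c) there are no
nonsplit extensions among these modules, so $Z$ is semisimple.

\subsection{} It remains to find the multiplicities in $Z$. Let $0\le i<h$
and $m=l-1-i$, so that $2m>l$. A composition factor of $\ad$ contains the
weight $2m$ exactly when its highest weight is at least $2m$, by
\ref{modules}(a). Therefore (\ref{char}) gives
$$
[\ad:L(2m)]=\dim\ad^{2m}-\dim\ad^{2m+2}=l.
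$$
The module $L(-2-2i)$ has lowest weight $-2m$, and the same count with lowest
weights gives $[\ad:L(-2-2i)]=l$. By \ref{generated}, each of these two
modules occurs in $A$ exactly $h+1+i$ times, once in every copy of $P(2i)$.
So each occurs in $Z$ exactly $l-(h+1+i)=\frac{l-1}{2}-i$ times. This is
(iv), and the main theorem is proved. $\Box$

\section{The invariant form} \label{lastsec}

Here we prove Lemma~\ref{form}. The form is the usual one attached to an
integral on $\fu$ (compare [Ra], [LM]).

\subsection{} Let $\tau(x)$ be the coefficient of $F^{l-1}E^{l-1}$ when $x$
is written in the basis $F^aK^bE^c$. For $x=F^aK^bE^c$ we have
\begin{align*}
[E,x]&\in(q^{-2b}-1)F^aK^bE^{c+1}+F^{a-1}\BC[K]E^c,\\
[F,x]&\in(1-q^{-2b})F^{a+1}K^bE^c+F^a\BC[K]E^{c-1},
\end{align*}
where the last summand is absent if $a=0$, respectively $c=0$. Hence $\tau$
vanishes on $[E,x]$ and $[F,x]$. It vanishes on $[K,x]$ too, because $K$
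commutes with $\ad^0$ and $\tau$ is zero on the other weight spaces. Thus
$\tau(xy)=\tau(yx)$ for all $x,y\in\fu$.

\subsection{} Put $\chi(x)=\tau(K^{-1}x)$. Then $\chi(\Ad(K)x)=\chi(x)$, and
$$
\chi(\Ad(E)x)=\tau([K^{-1}E,x])=0,\qquad \chi(\Ad(F)x)=\tau([F,x])=0.
$$
So $\chi:\ad\to L(0)$ is a morphism in $\cC$. As for any Hopf algebra, the
multiplication $\ad\otimes\ad\to\ad$ is a morphism as well. Consequently the
form $\langle x,y\rangle=\chi(xy)$ pairs only opposite weights, and
$$
\langle x,\Ad(a)y\rangle=\langle\Ad(S^{-1}a)x,y\rangle\qquad(a\in\fu).
$$
It follows that the orthogonal of a submodule is a submodule.

\subsection{} Finally, let $x\ne0$. Among the monomials $F^aK^bE^c$ occurring
in $x$, take the least $a$, and for this $a$ the least $c$. Then
$F^{l-1-a}xE^{l-1-c}=F^{l-1}\kappa E^{l-1}$ with $0\ne\kappa\in\BC[K]$. After
multiplication by a suitable power of $K$, this element has a nonzero value
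of $\tau$. Since $\tau$ is a trace, $\langle x,y\rangle\ne0$ for some $y$.
Hence the form is nondegenerate. $\Box$

\end{document}
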